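# Calderón–Zygmund inequalities on complete manifolds under a sharp form bound on the curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>2$. We prove that the $L^p$ Calderón–Zygmund inequality holds on a complete Riemannian manifold as soon as $|\mathrm{Rm}|^{2p/(p+2)}$ is form-bounded with respect to the Laplacian. The exponent is optimal for every $p$. No pointwise Ricci bound, derivative of curvature, volume doubling or injectivity radius is assumed. A version with torsion contains the criteria of Cao–Cheng–Thalmaier and Han–Wang, the unweighted criterion of Cheng–Thalmaier–Wang, and the case of a lower Ricci bound with positive injectivity radius. We also construct complete Ricci-flat manifolds on which the inequality fails for every $p>2$.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$. Its volume measure is $\mu$, its Levi-Civita connection is $\nabla$, its curvature tensor is $\mathrm{Rm}$, and $\Delta=d^*d\ge0$. Tensors carry the Hilbert–Schmidt norm. For $1<p<\infty$, the Calderón–Zygmund inequality $\mathrm{CZ}(p)$ is
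$$\|\operatorname{Hess}u\|_p\le C\big(\|\Delta u\|_p+\|u\|_p\big),\qquad u\in C_c^\infty(M).$$

Put $\|\varphi\|_H^2=\int(|\nabla\varphi|^2+\varphi^2)$. A function $V\ge0$ is *form-bounded* if $\int V\varphi^2\le A\|\varphi\|_H^2$ for some finite $A$ and all $\varphi\in C_c^\infty(M)$. It is in the *Kato class* if $\|\int_0^te^{-s\Delta}V\,ds\|_\infty\to0$ as $t\to0$. Kato functions, and in particular bounded functions, are form-bounded.

### Known results

Cao, Cheng and Thalmaier [CCT, Theorem 1.1] proved $\mathrm{CZ}(p)$ for $1<p<2$ when $\mathrm{Ric}$ is bounded below. For $p>2$ the inequality can fail even with nonnegative sectional curvature [MV, HMRV]; see also [DN]. It is known to hold for all $p>2$ under each of the following hypotheses.

- **(H1)** $\mathrm{Ric}$ is bounded below, and $|\mathrm{Rm}|^2$ and $|\nabla\mathrm{Ric}|^2$ are in the Kato class [CCT, Theorem 1.2].
- **(H2)** $\mathrm{Ric}$ is bounded below, and $|\mathrm{Rm}|$ and $|\nabla\mathrm{Ric}|$ are in the Kato class (Cheng–Thalmaier–Wang [CTW]).
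- **(H3)** $|\mathrm{Rm}|$ is bounded (Han–Wang [HW]; for $p>\max(2,n/2)$, see Pigola [P]).
- **(H4)** $\mathrm{Ric}$ is bounded below and the injectivity radius is positive (Marini–Meda–Pigola–Veronelli [MMPV], after Güneysu–Pigola [GP1], who assumed $|\mathrm{Ric}|$ bounded).

In [CCT, CTW] the derivative condition is imposed on the sum of $\nabla\mathrm{Ric}$ and the divergence of $\mathrm{Rm}$. By symmetrization and the Bianchi identity, its norm is comparable to $|\nabla\mathrm{Ric}|$. There are also variants with weights [CTW], and variants of (H4) with integral or synthetic Ricci bounds [MMPV, HZ]. We do not consider those here.

### New results

**Theorem 1.** *Let $2<p<\infty$. If $|\mathrm{Rm}|^{2p/(p+2)}$ is form-bounded, then $\mathrm{CZ}(p)$ holds.*

*More generally, suppose that $TM$ has a smooth metric connection $\nabla'$ whose torsion $T'$ and curvature $R'$ satisfy, for some $A\ge1$,*
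$$\int\Big(|T'|^p+|R'|^{\frac{2p}{p+2}}\Big)\varphi^2\le A\|\varphi\|_H^2,\qquad\varphi\in C_c^\infty(M).\tag{1}$$
*Then for all $u\in C_c^\infty(M)$,*
$$\|\operatorname{Hess}u\|_p\le C(n,p)\Big(\|\Delta u\|_p+A^{\frac{p+2}{p-2}}\|u\|_p\Big).$$

The Hessian is always that of the Levi-Civita connection. No smallness of $A$ is required.

Since $2p/(p+2)<2$, form-boundedness of $|\mathrm{Rm}|^2$ gives $\mathrm{CZ}(p)$ for all $p>2$. Thus two of the three assumptions in (H1) can be deleted, and the third weakened. Hypothesis (H3) is also an immediate special case. Section 5 shows that (H2) and (H4) imply (1) for every $p>2$ as well.

Smaller exponents need no further geometric assumption.

**Theorem 2.** *On any complete manifold, $\mathrm{CZ}(p)$ implies $\mathrm{CZ}(r)$ for all $1<r<p$.*

*More precisely, let $\sigma>0$ and suppose that $\|\operatorname{Hess}u\|_p\le K\|(\Delta+\sigma)u\|_p$ on $C_c^\infty(M)$. Then $\operatorname{Hess}(\Delta+\sigma)^{-1}$ has weak type $(1,1)$ with constant $3K$, and its $L^r$ norm is at most $C(p,r)K$.*

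The existence of such a $K$ is equivalent to $\mathrm{CZ}(p)$, because $\sigma\|u\|_p\le\|(\Delta+\sigma)u\|_p$. If $\mathrm{Ric}\ge-2\sigma$, Bochner's formula gives $K=1$ for $p=2$. So Theorem 2 contains [CCT, Theorem 1.1], with constants independent of the dimension.

The last theorem shows that neither exponent in (1) can be lowered, and that $\mathrm{Rm}$ cannot be replaced by $\mathrm{Ric}$.

**Theorem 3.**

*(a) Let $n\ge2$ and $p>2$. There is a complete $n$-manifold with sectional curvature bounded below on which $\mathrm{CZ}(p)$ fails, although*

- *$|\mathrm{Rm}|^s$ is in the Kato class for every $0<s<2p/(p+2)$, and*
- *there is a flat metric connection with $|T'|^s$ in the Kato class for every $0<s<p$.*

*(b) For every $n\ge4$ there is a complete Ricci-flat $n$-manifold on which $\mathrm{CZ}(p)$ fails for every $p>2$.*

By Theorems 1 and 2, the manifold in (a) satisfies $\mathrm{CZ}(r)$ exactly for $1<r<p$. None of (H1)–(H4) can hold on it, so Theorem 1 is a strict improvement of all four criteria.

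Part (b) shows that the injectivity radius assumption in [GP1] cannot be dropped. I am not aware of an earlier counterexample with a two-sided Ricci bound. The restriction $n\ge4$ is necessary, since $\mathrm{Ric}$ controls $\mathrm{Rm}$ when $n\le3$.

### Method

We replace the Calderón–Zygmund decomposition by an obstacle decomposition. This route to weak-type bounds is due to Ouyang, Spector and Stockdale [OSS]. It was applied to the Riesz transform on manifolds in [CJLL], to magnetic operators in [O], and to the Gaussian Hessian in [CCLZ]. The underlying $L^1$ estimate goes back to Brezis and Strauss [BS]. Theorem 2 is a direct application of that method, and the main contributions of this paper are Theorems 1 and 3.

To reach $p>2$ we dualize the problem through a Dirac operator and apply the decomposition to its square. That square need not obey an $L^1$ estimate. We recover one by using a small power of a positive supersolution as a weight. The weight then cancels in an interpolation with change of measure, in the manner of Stein and Weiss.

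## 2. An obstacle decomposition

Let $E$ be a Euclidean vector bundle with a metric connection $\nabla'$. Let $H$ be the space of sections with $\|S\|_H^2=\|\nabla'S\|_2^2+\|S\|_2^2<\infty$. We use the same letter for functions. By completeness, $C_c^\infty$ is dense in $H$. Since $|\nabla|S||\le|\nabla'S|$, every form bound for functions extends to sections in $H$.

Indices refer to a local orthonormal frame $(e_i)$. Consider
$$L=\nabla'^*\nabla'+\nabla'_b+\sum_iJ_i\nabla'_i+\mathcal R+1.\tag{2}$$
Here $b$ is a vector field, $J$ is a one-form with values in the *skew-symmetric* endomorphisms of $E$, and $\mathcal R$ is an endomorphism field. All three are smooth. The bilinear form of $L$ is
$$Q(S,\Psi)=\int\langle\nabla'S,\nabla'\Psi\rangle+\Big\langle\nabla'_bS+\sum_iJ_i\nabla'_iS+\mathcal RS+S,\Psi\Big\rangle.$$

**Lemma 4.** *Assume that $Q$ is bounded and coercive on $H$. Let $V\ge|\mathcal R|+|J|^2/4$ be continuous, and let $h>0$ be a $C^1$ function such that*
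$$\int\langle\nabla h+hb,\nabla v\rangle+(1-V)hv\ge0\quad\text{for all compactly supported }0\le v\in H.\tag{3}$$
*Let $k>0$ be continuous, and let $F$ be a bounded section with compact support. Then $F=LS+G$, where $S\in H\cap W^{2,2}_{\rm loc}$, $|G|\le k$, and*
$$\int_{\{S\ne0\}}hk\le\int h|F|,\qquad\int\frac{h|G|^2}{k}\le\int h|F|.\tag{4}$$

*Proof.* Exhaust $M$ by relatively compact open sets $U_j$, and let $H_j$ be the closure of $C_c^\infty(U_j,E)$ in $H$. Choose $0<t_j\le1/j$ with $t_j\int_{U_j}Vh\le1/j$.

The map $\xi\mapsto\xi/(|\xi|^2+t_j^2)^{1/2}$ is Lipschitz and monotone. A Lipschitz, strongly monotone map from a Hilbert space to its dual is bijective. Hence there is $S_j\in H_j$ such that, with $s_j=(|S_j|^2+t_j^2)^{1/2}$ and $G_j=kS_j/s_j$,
$$Q(S_j,\Psi)+\int\langle G_j,\Psi\rangle=\int\langle F,\Psi\rangle,\qquad\Psi\in H_j.\tag{5}$$
Taking $\Psi=S_j$ shows that $(S_j)$ is bounded in $H$.

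Now take $\Psi=hS_j/s_j\in H_j$, and drop the index $j$ for the moment. Put $v=s-t$ and $\beta^2=|\nabla'S|^2-|\nabla s|^2\ge0$. Then $v\in H$ is nonnegative and compactly supported, and
$$\langle\nabla'S,\nabla'\Psi\rangle+\langle\nabla'_bS,\Psi\rangle=\langle\nabla h+hb,\nabla v\rangle+h\beta^2/s.$$
Where $S\neq0$, the part of $\nabla'S$ orthogonal to $S$ has squared norm $|\nabla'S|^2-|\nabla|S||^2\le\beta^2$. Since $J_iS\perp S$,
$$\Big|\sum_i\langle J_i\nabla'_iS,S\rangle\Big|\le\beta|J||S|\le\beta^2+\tfrac14|J|^2|S|^2.$$
Also $|S|^2/s-v=tv/s\in[0,t]$. Together with (3), these facts give
$$Q(S,\Psi)\ge\int\langle\nabla h+hb,\nabla v\rangle+(1-V)h\frac{|S|^2}{s}\ge-t\int_UVh.$$
Therefore (5) yields
$$\int h|G_j|^2/k\le\int h|F|+1/j.\tag{6}$$

Pass to a subsequence such that $S_j\to S$ weakly in $H$ and almost everywhere, and $G_j/k\to G/k$ weak-$*$ in $L^\infty$. Then $|G|\le k$ and $LS+G=F$ in distributions. Elliptic regularity gives $S\in W^{2,2}_{\rm loc}$.

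Almost everywhere on $\{S\ne0\}$ we have $|G_j|\to k$. So (6) and Fatou's lemma give the first inequality in (4). The second follows from (6) by weak lower semicontinuity on compact sets. ∎

We will use the standard fact that the first and second derivatives of $S\in W^{2,2}_{\rm loc}$ vanish almost everywhere on $\{S=0\}$.

### Proof of Theorem 2

Rescale so that $\sigma=1$. On a complete manifold, $C_c^\infty(M)$ is dense in $\{u\in L^p:\Delta u\in L^p\}$ for the graph norm (Milatovic's appendix to [GP2]). Thus $\operatorname{Hess}(\Delta+1)^{-1}$ has norm at most $K$ on $L^p$.

Let $f$ be bounded with compact support, and let $\lambda>0$. Apply Lemma 4 with $L=\Delta+1$, $V=0$, $h=1$ and $k=\lambda/K$. It gives $\mu\{S\ne0\}\le\|f\|_1/k$.

Almost everywhere on $\{S=0\}$ we have $G=f$. Hence $\|G\|_1\le2\|f\|_1$, so $G\in L^2$ and $\|G\|_p^p\le2k^{p-1}\|f\|_1$. Since $L^{-1}f=S+L^{-1}G$, the Hessians of $L^{-1}f$ and $L^{-1}G$ agree almost everywhere on $\{S=0\}$. Consequently
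$$\mu\{|\operatorname{Hess}L^{-1}f|>\lambda\}\le\frac{\|f\|_1}{k}+\frac{K^p\|G\|_p^p}{\lambda^p}\le\frac{3K\|f\|_1}{\lambda}.$$
Marcinkiewicz interpolation completes the proof. ∎

## 3. An estimate for a Dirac operator

Let $\nabla'=\nabla+\Gamma$ be a metric connection on $TM$. The Koszul formula gives $|\Gamma|\le C(n)|T'|$. Use the induced connection on
$$E=\Lambda^\bullet T^*M\otimes T^*M.$$
On the first factor, let $c_i=c(e_i)=e^i\wedge{}-\iota_{e_i}$, and let $\gamma$ be multiplication by $(-1)^{\deg}$. The $c_i$ are skew-symmetric, and
$$c_ic_j+c_jc_i=-2\delta_{ij},\qquad\gamma c_i=-c_i\gamma.$$
Both $c$ and $\gamma$ are parallel for every metric connection. Define
$$D'=\sum_ic_i\nabla'_i+\gamma,\qquad L=(D')^2.$$
For $\nabla'=\nabla$ this is the formally self-adjoint operator $D=d^\nabla+(d^\nabla)^*+\gamma$.

Put $b=\sum_i\Gamma_{e_i}e_i$. For a vector field $Y$ we have $\operatorname{tr}\nabla'Y=\operatorname{div}Y-\langle b,Y\rangle$. Integration by parts therefore gives
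$$(D')^*=D'+c(b),\qquad-\operatorname{tr}\nabla'^2=\nabla'^*\nabla'+\nabla'_b.$$
We have $L=\sum_{i,j}c_ic_j\nabla'^2_{ij}+1$, and the Ricci identity reads
$$\nabla'^2_{ij}-\nabla'^2_{ji}=R'^E(e_i,e_j)-\nabla'_{T'(e_i,e_j)}.$$
Thus $L$ has the form (2), with
$$J_l=-\tfrac12\sum_{i\ne j}\langle T'(e_i,e_j),e_l\rangle c_ic_j,\qquad\mathcal R=\tfrac12\sum_{i\ne j}c_ic_jR'^E(e_i,e_j).$$
Each $J_l$ is skew-symmetric, because $c_ic_j$ is skew-symmetric for $i\neq j$. Moreover,
$$|b|^2+|J|^2+|\mathcal R|\le C(n)\big(|T'|^2+|R'|\big).\tag{7}$$

**Proposition 5.** *Let $2<p<\infty$, $q=p/(p-1)$ and $\delta=(72p)^{-2}$. Suppose that a continuous function $W\ge1$ satisfies*
$$\int W\varphi^2\le2\|\varphi\|_H^2\quad(\varphi\in C_c^\infty(M)),\qquad|b|^2+|J|^2+|\mathcal R|\le\delta W.\tag{8}$$
*Write $N(Z)=|\nabla'Z|+W^{1/2}|Z|$. Then for every $F\in C_c^\infty(M,E)$ there is a smooth section $Z$ with*
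$$D'Z=F,\qquad\|N(Z)\|_q\le C(p)\|F\|_q.$$

*Proof.* **Step 1: the $L^2$ theory.** By (8),
$$|Q(S,\Psi)-\langle S,\Psi\rangle_H|\le(2\sqrt\delta+2\delta)\|S\|_H\|\Psi\|_H\le\tfrac12\|S\|_H\|\Psi\|_H.$$
So $Q$ is bounded and coercive, and $L:H\to H^*$ is invertible. For compactly supported $Z\in H$,
$$\tfrac12\|Z\|_H^2\le Q(Z,Z)=\int\langle D'Z,D'Z+c(b)Z\rangle\le\|D'Z\|_2^2+\tfrac12\|D'Z\|_2\|Z\|_H.$$
It follows that
$$\|Z\|_H\le2\|D'Z\|_2.\tag{9}$$

**Step 2: the weight.** We use a positive supersolution, as in the Allegretto–Piepenbrink theory. Let $\varepsilon=1/(6p)$, so that $\delta=(\varepsilon/12)^2$. On functions, consider the bounded symmetric form
$$\mathcal E(f,\varphi)=\int\langle\nabla f,\nabla\varphi\rangle+(1-W/4)f\varphi+\varepsilon^{-1}\langle b,\nabla(f\varphi)\rangle.$$
By (8),
$$\varepsilon^{-1}\Big|\int\langle b,\nabla\varphi^2\rangle\Big|\le2\varepsilon^{-1}\sqrt{2\delta}\,\|\varphi\|_H^2\le\tfrac14\|\varphi\|_H^2.$$
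Hence $\mathcal E(\varphi,\varphi)\ge\frac14\|\varphi\|_H^2$.

Fix a nonzero $\rho\in C_c^\infty(M)$ with $\rho\geq0$. Let $w\in H$ solve $\mathcal E(w,\varphi)=\int\rho\varphi$ for all $\varphi\in H$. Testing with the negative part of $w$ shows that $w\ge0$. The equation is
$$\Delta w+(1-W/4-\varepsilon^{-1}\operatorname{div}b)\,w=\rho,$$
and its potential is continuous. So $w\in C^1$, and $w>0$ by the strong maximum principle.

Put $\psi=\log w$. For compactly supported $0\le f\in H$, testing with $f/w$ gives
$$\int\langle\nabla\psi+\varepsilon^{-1}b,\nabla f\rangle+\big(1-W/4-|\nabla\psi|^2\big)f\ge0.\tag{10}$$
First take $f=\varphi^2$ with $\varphi\in C_c^\infty(M)$. Young's inequality gives $\frac12\int|\nabla\psi|^2\varphi^2\le\frac94\|\varphi\|_H^2$, and hence
$$\big\||\nabla\psi|\,\varphi\big\|_2\le3\|\varphi\|_H.\tag{11}$$

Next put $h=w^\varepsilon$, and take $f=\varepsilon hv$ in (10), with $v$ as in (3). We obtain $\int\langle\nabla h+hb,\nabla v\rangle+Phv\ge0$, where
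$$\begin{aligned}P&=\varepsilon(1-W/4)-\varepsilon(1-\varepsilon)|\nabla\psi|^2+\varepsilon\langle b,\nabla\psi\rangle\\&\le\varepsilon-\tfrac14\varepsilon W+\tfrac12\varepsilon|b|^2\le1-\delta W.\end{aligned}$$
Thus $h$ satisfies (3) with $V=\delta W$.

**Step 3: a weighted $L^2$ estimate.** Let $m=h^{1-p/2}$. We claim the Agmon-type estimate
$$\|mN(Z)\|_2\le12\|mD'Z\|_2\qquad\text{for all }Z\in L^2\cap W^{1,2}_{\rm loc}.\tag{12}$$
Our choice of $\varepsilon$ gives $|\nabla m|\le m|\nabla\psi|/12$. By completeness there are compactly supported Lipschitz functions $0\le\chi_r\uparrow1$ with $|\nabla\chi_r|\le1/r$. For $\ell>0$, put $\zeta=\chi_r\min(m,\ell)$ and $e=\ell\|Z\|_2/r$.

Since $|\nabla\zeta|\le\zeta|\nabla\psi|/12+\ell/r$, inequality (11) gives
$$\big\||\nabla\zeta|Z\big\|_2\le\tfrac14\|\zeta Z\|_H+e.$$
Apply (9) to $\zeta Z$, using $D'(\zeta Z)=\zeta D'Z+c(\nabla\zeta)Z$. After absorption we get $\|\zeta Z\|_H\le4\|mD'Z\|_2+4e$. Hence
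$$\|\zeta N(Z)\|_2\le\big(1+\tfrac14+\sqrt2\big)\|\zeta Z\|_H+e\le12\|mD'Z\|_2+13e.$$
Letting $r\to\infty$ and then $\ell\to\infty$ proves (12).

**Step 4: interpolation.** Let $d\nu=h^p\,d\mu$. For a bounded, compactly supported section $f$, put
$$F=h^{p-1}f,\qquad\mathcal Kf=h^{1-p}N(D'L^{-1}F).$$
The operator $\mathcal K$ is sublinear. Since $D'L^{-1}F\in L^2\cap W^{1,2}_{\rm loc}$, (12) gives
$$\|\mathcal Kf\|_{L^2(\nu)}\le12\|f\|_{L^2(\nu)}.$$

Given $\lambda>0$, apply Lemma 4 to $F$ with $k=\lambda h^{p-1}$. Since $\int h|F|=\|f\|_{L^1(\nu)}$, the bounds (4) become
$$\nu\{S\ne0\}\le\lambda^{-1}\|f\|_{L^1(\nu)},\qquad\|mG\|_2^2\le\lambda\|f\|_{L^1(\nu)}.$$
The section $Z_1=D'(L^{-1}F-S)$ lies in $L^2\cap W^{1,2}_{\rm loc}$ and satisfies $D'Z_1=G$. Almost everywhere on $\{S=0\}$ we have $\mathcal Kf=h^{1-p}N(Z_1)$. Chebyshev's inequality and (12) now give
$$\nu\{\mathcal Kf>\lambda\}\le\nu\{S\ne0\}+\lambda^{-2}\|mN(Z_1)\|_2^2\le145\,\lambda^{-1}\|f\|_{L^1(\nu)}.$$

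By Marcinkiewicz interpolation, $\|\mathcal Kf\|_{L^q(\nu)}\le C(p)\|f\|_{L^q(\nu)}$. Because $(p-1)q=p$, the weight cancels on both sides, and this inequality reads
$$\|N(D'L^{-1}F)\|_q\le C(p)\|F\|_q.$$
For $F\in C_c^\infty(M,E)$, take $Z=D'L^{-1}F$. It is smooth by elliptic regularity. ∎

## 4. Proof of Theorem 1

The first assertion is the case $\nabla'=\nabla$ of the second. Put $a=2p/(p+2)$. Then
$$1<a<2,\qquad2a\le p,\qquad\frac1a=\frac12+\frac1p.$$
Let $\eta\in(0,1]$ be a small number, to be chosen in terms of $n$ and $p$. Constants $C$ depend only on $n$ and $p$, and not on $\eta$.

**Normalization.** Replace $g$ by $\tau^2g$, where $\tau^{2a-2}=A/\eta$, so that $\tau\ge1$. This multiplies $|T'|$ by $\tau^{-1}$ and $|R'|$ by $\tau^{-2}$. Since $2a\le p$, the new metric satisfies (1) with $\eta$ in place of $A$.

It suffices to prove $\mathrm{CZ}(p)$ for the new metric with a constant depending only on $n$ and $p$. Indeed, scaling back puts the factor $\tau^2=(A/\eta)^{(p+2)/(p-2)}$ in front of $\|u\|_p$.

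For the new metric, set
$$W=1+\eta^{-1}\big(|T'|^p+|R'|^a\big),\qquad\kappa=\eta^{1/p}.$$
Then $\int W\varphi^2\le2\|\varphi\|_H^2$, and
$$|T'|\le\kappa W^{1/p}\le\kappa W^{1/2},\qquad|R'|+|T'|^2\le2\kappa W^{\frac12+\frac1p}\le2\kappa W.\tag{13}$$
By (7), Proposition 5 applies once $\eta$ is small.

**Duality.** Let $u\in C_c^\infty(M)$. Regard $\omega=du$ as a section of $\Lambda^0\otimes T^*M$, and $X=\operatorname{Hess}u=d^\nabla\omega$ as a section of $\Lambda^1\otimes T^*M$. Then $d^\nabla X$ is the curvature acting on $\omega$. By Bochner's formula,
$$(d^\nabla)^*X=\nabla^*\nabla\omega=d\Delta u-\mathrm{Ric}(\omega).$$
Hence
$$DX=d\Delta u-\nabla\omega+\mathcal C(\mathrm{Rm}\otimes\omega),\tag{14}$$
where $\mathcal C$ is a universal linear combination of metric contractions and permutations. In particular, $\mathcal C$ is parallel.

Let $F\in C_c^\infty(M,E)$, take $Z$ from Proposition 5, and write $N=N(Z)$. By (13),
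$$|\nabla Z|\le CN,\qquad|(D'-D)Z|\le C\kappa N.$$
Since $X$ has compact support,
$$\int\langle X,F\rangle=\int\langle DX,Z\rangle+\int\langle X,(D'-D)Z\rangle.$$
The last integral is bounded by $C\kappa\int|X|N$. After one integration by parts, the first two terms of (14) contribute at most $C\int(|\Delta u|+|\omega|)N$.

For the third term of (14), use
$$\mathrm{Rm}=R'-d^\nabla\Gamma-\Gamma\wedge\Gamma,\tag{15}$$
and integrate by parts in the term containing $d^\nabla\Gamma$. With (13), this gives
$$\begin{aligned}\Big|\int\langle\mathcal C(\mathrm{Rm}\otimes\omega),Z\rangle\Big|&\le C\int\big(|R'|+|T'|^2\big)|\omega||Z|+|T'|\big(|X||Z|+|\omega||\nabla Z|\big)\\&\le C\kappa\int\big(W^{1/p}|\omega|+|X|\big)N.\end{aligned}$$
Apply Hölder's inequality and $\|N\|_q\le C\|F\|_q$, and take the supremum over $\|F\|_q\le1$. We obtain
$$\|X\|_p\le C\big(\|\Delta u\|_p+\|\omega\|_p\big)+C\kappa\big(\|X\|_p+\|W^{1/p}\omega\|_p\big).\tag{16}$$

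**Absorption.** The form bound for $W$, applied to $\varphi=|\omega|^{p/2}$, gives
$$\int W|\omega|^p\le\frac{p^2}{2}\int|\omega|^{p-2}|X|^2+2\int|\omega|^p.$$
So $\|W^{1/p}\omega\|_p\le C(\|X\|_p+\|\omega\|_p)$. All these norms are finite, because $u$ has compact support. For $\eta$ small enough, (16) therefore yields
$$\|X\|_p\le C\big(\|\Delta u\|_p+\|\omega\|_p\big).$$
Finally,
$$\|\omega\|_p^p=\int u\,d^*\big(|\omega|^{p-2}\omega\big)\le(\sqrt n+p-2)\,\|u\|_p\|\omega\|_p^{p-2}\|X\|_p.$$
Thus $\|\omega\|_p^2\le C\|u\|_p\|X\|_p$, and Young's inequality finishes the proof. ∎

## 5. The earlier criteria are special cases

Hypotheses (H1) and (H3) imply (1) with $\nabla'=\nabla$, because $|\mathrm{Rm}|^a\le1+|\mathrm{Rm}|^2$. We now treat (H2) and (H4).

We use three standard facts; see [G].

- If $V\ge0$ is in the Kato class, then $\|(\Delta+\sigma)^{-1}V\|_\infty$ is finite for all $\sigma>0$ and tends to $0$ as $\sigma\to\infty$.
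- For $V\ge0$, we have $\int V\varphi^2\le\|(\Delta+1)^{-1}V\|_\infty\|\varphi\|_H^2$.
- For any metric connection, the kernel of $(\nabla^*\nabla+1)^{-1}$ is bounded in operator norm by the kernel of $(\Delta+1)^{-1}$.

**Proposition 6.** *Under (H2), $|\mathrm{Rm}|^2$ is form-bounded.*

*Proof.* Use $D=d^\nabla+(d^\nabla)^*+\gamma$ on $\Lambda^\bullet T^*M\otimes\operatorname{End}(TM)$. Then $D^2=\nabla^*\nabla+\mathcal R+1$ with $|\mathcal R|\le C|\mathrm{Rm}|$.

Let $B_r$ denote the ball of radius $r$ about a fixed point. After scaling up the metric, the Kato condition and the Bishop–Gromov theorem give
$$\big\|(\Delta+1)^{-1}|\mathcal R|\big\|_\infty\le\tfrac12,\qquad\mu(B_r)\le Ce^{r/10}.$$
In particular, (9) holds for $D$.

By the Bianchi identities, $F=D\,\mathrm{Rm}$ satisfies $|F|\le C(|\mathrm{Rm}|+|\nabla\mathrm{Ric}|)$. So $|F|$ is in the Kato class. With $\mathcal G=(\nabla^*\nabla+1)^{-1}$, the series
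$$Y=\sum_{j\ge0}(-\mathcal G\mathcal R)^j\mathcal GF$$
converges uniformly. Its sum is a bounded solution of $D^2Y=F$, and it is smooth by elliptic regularity. For $\varphi\in C_c^\infty(M)$,
$$\|D(\varphi Y)\|_2^2=\int\varphi^2\langle F,Y\rangle+|\nabla\varphi|^2|Y|^2\le C\|\varphi\|_H^2.$$
Hence $|DY|^2$ is form-bounded. It remains to show that $\Theta=\mathrm{Rm}-DY$ vanishes.

We know that $D\Theta=0$ and that $|\Theta|$ is form-bounded. By (9),
$$\|\zeta\Theta\|_H\le2\big\||\nabla\zeta|\Theta\big\|_2$$
for compactly supported Lipschitz $\zeta$. Let $\chi$ be a $1$-Lipschitz cutoff equal to $1$ on $B_r$ and to $0$ outside $B_{r+1}$. Taking $\zeta=\chi^3$ gives
$$\int|\Theta|^3\chi^6\le C\|\chi^3\Theta\|_H^2\le C\int|\Theta|^2\chi^4\le C\Big(\int|\Theta|^3\chi^6\Big)^{2/3}\mu(B_{r+1})^{1/3}.$$
Therefore $I(r)=\int_{B_r}|\Theta|^2\le C\mu(B_{r+1})\le Ce^{r/10}$.

Taking $\zeta=\chi$ gives $I(r)\le4(I(r+1)-I(r))$, that is, $I(r+1)\ge\frac54I(r)$. Since $\frac54>e^{1/10}$, we conclude that $I\equiv0$. ∎

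**Proposition 7.** *Under (H4), for every $p>2$ there is a metric connection satisfying (1).*

*Proof.* By Anderson and Cheeger [AC], there are $r,C>0$ such that every ball of radius $r$ carries harmonic coordinates in which
$$C^{-1}(\delta_{ij})\le(g_{ij})\le C(\delta_{ij}),\qquad\|\partial g_{ij}\|_{L^{np}}\le C.$$
Take such balls $B_\alpha$ centred at the points of a maximal $r/4$-separated set. By Bishop–Gromov, each meets a bounded number of the others. Choose a smooth partition of unity $\chi_\alpha\in C_c^\infty(B_\alpha)$ with uniformly bounded gradients.

On $B_\alpha$, apply the Gram–Schmidt process to the coordinate frame, and declare the resulting frame parallel. This defines a flat metric connection $\nabla+\Gamma_\alpha$ with $|\Gamma_\alpha|\le C|\partial g|$.

Put $\Gamma=\sum\chi_\alpha\Gamma_\alpha$ and $\nabla'=\nabla+\Gamma$. Flatness means $\mathrm{Rm}+d^\nabla\Gamma_\alpha+\Gamma_\alpha\wedge\Gamma_\alpha=0$. So (15) gives
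$$R'=\sum d\chi_\alpha\wedge\Gamma_\alpha+\Gamma\wedge\Gamma-\sum\chi_\alpha\Gamma_\alpha\wedge\Gamma_\alpha.$$
Since $2a\le p$, the function $V=|T'|^p+|R'|^a$ is at most $C(1+\sum1_{B_\alpha}|\Gamma_\alpha|^p)$. Hence $\|V\|_{L^n(B_\alpha)}\le C$ for every $\alpha$. Hölder's inequality and the Euclidean Sobolev inequality now give
$$\int V\varphi^2\le C\sum_\alpha\int V(\chi_\alpha\varphi)^2\le C\sum_\alpha\|\chi_\alpha\varphi\|_{2n/(n-1)}^2\le C\|\varphi\|_H^2.\qquad∎$$

## 6. Proof of Theorem 3

Taking the product with a flat torus preserves all the stated properties, as one sees by using functions that are constant on the torus. So we may assume $n=2$ in (a) and $n=4$ in (b).

Below, $\partial$ denotes Euclidean derivatives, and the positive constants $c,C$ do not depend on $j$. In both examples we use $|\operatorname{Hess}u|\ge|\nabla|\nabla u||$.

### (a) Optimality of the exponents

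We use smoothed cone points, as in [DN, MV, HMRV], with angles and scales tuned to $p$. Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)\subset\mathbb R^2$. For $j\ge1$ put
$$y_j=x-(5j,0),\qquad r_j=2^{-j},\qquad t_j=j\,r_j^{1-2/p}.$$
Define
$$f=-\frac12\sum_jt_j\,\chi(y_j)\log\big(|y_j|^2+r_j^2\big),\qquad g=e^{2f}|dx|^2.$$
The summands have disjoint supports and are bounded by $Cjt_j\le C$. So $g$ is uniformly equivalent to the Euclidean metric, and it is complete.

By the Nash inequality, the heat kernel of $g$ is at most $C/t$. Thus $\|e^{-t\Delta}V\|_\infty\le Ct^{-1/\ell}\|V\|_\ell$. It follows that every nonnegative $V\in L^\ell$ with $\ell>1$ is in the Kato class.

On $\{|y_j|\le1\}$ the Gauss curvature is
$$K_g=e^{-2f}\frac{2t_jr_j^2}{(|y_j|^2+r_j^2)^2}\ge0.$$
On $\{1\le|y_j|\le2\}$ we have $|K_g|\le Ct_j$, and elsewhere $K_g=0$. So $K_g$ is bounded below. For $1<s<a=2p/(p+2)$,
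$$\int|K_g|^s\le C\sum_jt_j^sr_j^{2-2s}=C\sum_jj^sr_j^{2-2s/a}<\infty.$$

The connection for which the frame $e^{-f}\partial_i$ is parallel is flat and metric, and $|T'|\le C|\partial f|$. For $2<s<p$,
$$\int|T'|^s\le C\sum_jt_j^sr_j^{2-s}=C\sum_jj^sr_j^{2-2s/p}<\infty.$$
Hence each power listed in (a) lies in some $L^\ell$ with $\ell>1$, and is therefore in the Kato class.

Let $u_j=(y_j)_1\,\chi(y_j)$, where $(y_j)_1$ is the first coordinate of $y_j$. Since $\Delta=-e^{-2f}(\partial_1^2+\partial_2^2)$, we have $\|u_j\|_p+\|\Delta u_j\|_p\le C$.

On $\{|y_j|\le1\}$ we have $|\nabla u_j|=e^{-f}$. Thus, on $\{r_j/2\le|y_j|\le r_j\}$,
$$|\operatorname{Hess}u_j|\ge e^{-2f}|\partial f|\ge c\,t_j/r_j.$$
Consequently $\|\operatorname{Hess}u_j\|_p^p\ge c\,t_j^pr_j^{2-p}=cj^p\to\infty$, and $\mathrm{CZ}(p)$ fails. ∎

### (b) A Ricci-flat counterexample

We use the Gibbons–Hawking ansatz [GH] with infinitely many centres, following Anderson, Kronheimer and LeBrun [AKL]. Let $\mathcal Z\subset\mathbb R^3$ be a nonempty set with $\sum_{z\in\mathcal Z}(1+|z|)^{-1}<\infty$, and put
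$$\Phi(x)=\sum_{z\in\mathcal Z}\frac1{2|x-z|}.$$
Over $\mathbb R^3\setminus\mathcal Z$ there is a circle bundle with a connection form $\theta$ of period $2\pi$ such that $d\theta=*d\Phi$. Adding one point over each centre gives a smooth connected $4$-manifold $M$ with a smooth proper map $x:M\to\mathbb R^3$. The metric
$$g=\Phi\,|dx|^2+\Phi^{-1}\theta^2$$
extends to a smooth Ricci-flat metric on $M$. It is complete, because $x$ is proper and $\Phi\ge c/(1+|x|)$.

The push-forward of $\mu$ under $x$ is $2\pi\Phi\,dx$. For a function $u=u(x)$,
$$|\nabla u|=\Phi^{-1/2}|\partial u|,\qquad\Delta u=-\Phi^{-1}\sum_i\partial_i^2u.$$
In particular, away from the centres,
$$|\operatorname{Hess}x_1|\ge|\nabla\Phi^{-1/2}|=\tfrac12\Phi^{-2}|\partial\Phi|.\tag{17}$$

**The centres.** For $j\ge2$, let
$$z_j=(10^j,0,0),\qquad\mathcal Z_j=z_j+j^{-4}\{1,\dots,j\}^3,\qquad\mathcal Z=\bigcup_j\mathcal Z_j.$$
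The cluster $\mathcal Z_j$ consists of $j^3$ points in $B(z_j,2j^{-3})$. Since $\sum j^310^{-j}<\infty$, the summability condition holds. For the same reason, the other clusters contribute at most $C$ to $\Phi$ on $B(z_j,1)$.

Let $\chi\in C_c^\infty(B(0,4))$ equal $1$ on $B(0,3)\subset\mathbb R^3$, and put
$$u_j=(x-z_j)_1\,\chi\big(j^3(x-z_j)\big)\in C_c^\infty(M).$$

**Upper bound.** We have $|u_j|\le Cj^{-3}$. The function $\Delta u_j$ is supported over the shell $3j^{-3}\le|x-z_j|\le4j^{-3}$. There $\Phi\ge j^6/12$ and $|\partial^2u_j|\le Cj^3$, so $|\Delta u_j|\le Cj^{-3}$.

The support of $u_j$ has volume at most $2\pi\int_{B(z_j,4j^{-3})}\Phi\,dx\le Cj^{-3}$. Hence
$$\|u_j\|_p^p+\|\Delta u_j\|_p^p\le Cj^{-3p-3}.\tag{18}$$

**Lower bound.** Fix $z\in\mathcal Z_j$. Write $r=|x-z|$ and $\Phi=\frac1{2r}+\Phi_z$. If $r\le j^{-4}/2$, every other centre $z'$ satisfies $|x-z'|\ge|z-z'|/2\ge j^{-4}/2$. Therefore
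$$\Phi_z\le C+j^4\sum_{\substack{v\in\mathbb Z^3\\0<|v|_\infty\le j}}\frac1{|v|}\le Cj^6,\qquad|\partial\Phi_z|\le2j^4\Phi_z\le Cj^{10}.$$
For large $j$ and $0<r\le j^{-6}$, it follows that $\Phi\le C/r$ and $|\partial\Phi|\ge1/(4r^2)$. In this region $u_j$ differs from $x_1$ by a constant. So (17) gives $|\operatorname{Hess}u_j|\ge c$ there.

The preimage of $B(z,j^{-6})$ has volume at least $cj^{-12}$, because $\Phi\ge1/(2r)$. There are $j^3$ such balls, and they are disjoint. Hence
$$\|\operatorname{Hess}u_j\|_p^p\ge cj^{-9}.$$
Combining this with (18), we find
$$\frac{\|\operatorname{Hess}u_j\|_p^p}{\|u_j\|_p^p+\|\Delta u_j\|_p^p}\ge c\,j^{3(p-2)}.$$
The right side tends to infinity for every $p>2$, and the manifold does not depend on $p$. ∎
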